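\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DCSP}{\textnormal{DCSP}}
\newcommand{\Search}{\textnormal{DCSP-Search}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Sg}{\mathrm{Sg}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}

\title{An Effective Dichotomy for the\\ Distributed Constraint Satisfaction Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Butti and Dalmau proved that a synchronous, anonymous network can solve the constraint satisfaction problem over a language $\Gamma$ exactly when $\Gamma$ has symmetric polymorphisms of all arities. Whether this infinite condition is decidable has been open. We show that on a domain of size $d$ it is enough to check the arities up to the largest prime $p\le d$, and that this bound is optimal for every $d\geq 2$. This proves a conjecture of Brady and Mui and answers a question of Carvalho and Krokhin. In particular, it is decidable whether $\DCSP(\Gamma)$ is solvable, and whether the basic linear programming relaxation decides $\textnormal{CSP}(\Gamma)$.

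We also improve the tractable side of the dichotomy, where the known algorithm takes $\cO(n^2)$ rounds with messages of $\cO(m\log n)$ bits on $n$ variables and $m$ constraints. One of our polynomial-time algorithms lowers the number of rounds to the optimal $\cO(n)$. Another lowers the message size to $\cO(\log n)$. Both solve the search problem too.
\end{abstract}

\section{Introduction}

In the Constraint Satisfaction Problem (CSP) one has to assign values to variables so that a given list of constraints holds. In its distributed version (DCSP), which goes back to Yokoo et al.~\cite{Yokoo}, the variables and constraints belong to agents who see only their own part of the instance and exchange messages with their neighbours. When the constraint relations come from a fixed finite language $\Gamma$, one would like to tell from $\Gamma$ whether the agents can succeed, and at what cost.

Butti and Dalmau~\cite{BD} studied this question for deterministic, synchronous, anonymous networks. They showed that $\DCSP(\Gamma)$ is solvable in polynomial time if $\Gamma$ has symmetric polymorphisms of all arities, and has no terminating algorithm otherwise. The same condition describes the CSPs decided by the basic linear programming relaxation (BLP)~\cite{Kun}. Barto, Butti and Dalmau~\cite{BBD} explained this coincidence through Weisfeiler-Leman invariance and extended it to promise and valued problems.

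The condition asks for infinitely many operations, so it does not provide a way of classifying a given language. Carvalho and Krokhin~\cite{CK} proved that it fails for a finite algebra exactly when some finite member of the generated variety has two automorphisms with no common fixed point. They asked whether that member can be taken to be a quotient of a subalgebra, and recorded decidability as open. Brady and Mui~\cite{BM} conjectured that on a domain of size $d$ the arities $1,\dots,d$ imply all the others, and proved this for $d\le4$. For promise CSPs, Larrauri~\cite{Larrauri} has shown that solvability by BLP is undecidable.

In this paper we make the dichotomy effective. We prove that $\DCSP(\Gamma)$ is solvable if and only if $\Gamma$ has a symmetric polymorphism of arity $k$ for every $k\le d/2$ and for every prime $k\le d$ (Theorem~\ref{thm:main}). The largest arity in this list cannot be lowered for any $d\geq 2$. The underlying algebraic result (Theorem~\ref{thm:algebra}) proves the conjecture of Brady and Mui. It also answers the question of Carvalho and Krokhin affirmatively for idempotent algebras; without idempotence the answer is negative.

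We then turn to the cost of the tractable cases (Theorem~\ref{thm:algorithms}). For instances with $n$ variables and $m$ constraints, the bounds are as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
 & rounds & bits per message & running time\\ \hline
Butti and Dalmau (decision) & $\cO(n^2)$ & $\cO(m\log n)$ & $\cO(n^3m\log n)$\\
Theorem~\ref{thm:algorithms}(a) & $\cO(n)$ & $\cO(m\log n)$ & polynomial\\
Theorem~\ref{thm:algorithms}(b) & $\cO(n^2)$ & $\cO(\log n)$ & $\cO(n^2m\log n)$\\
Theorem~\ref{thm:algorithms}(c) & $\cO(m)$ & $\cO(\log n)$ & unrestricted
\end{tabular}
\end{center}
All three algorithms find a solution when there is one, and every nontrivial language needs $\Omega(n)$ rounds. A linear number of rounds with larger messages already follows from the classical theory of views~\cite{YK,Norris,BV}; what is new in (a) is that the messages stay small. Tani's compressed views~\cite{Tani} grow with the depth of the view, and ours do not. Logarithmic messages in anonymous networks have been studied for counting problems by Di Luna and Viglietta~\cite{DV}. We obtain $\cO(n)$ rounds and $\cO(\log n)$ bits \emph{simultaneously} only for $m=\cO(n)$, and then without a bound on local computation.

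The dichotomy and algorithm (b) rest on one notion, a \emph{ranking} of the subsets of the variables' domains that never decreases when a subset is propagated through a constraint. It is a potential-function form of condition (P2) in the weak Prague instances of Barto and Kozik~\cite{BKrobust}. Brady and Mui discuss instances of this kind, which they call reversible, and conjecture a connection with linear programming \cite[Appendix]{BM}. Our main external tool is Kozik's theorem on weak local consistency~\cite{Kozik}. The key observation is that, over a simple algebra, a relation with a transitive symmetry group strictly increases the measure of every nonempty proper subset, except between coordinates tied by an automorphism. Kozik's theorem then applies even after the remaining coordinates have been identified with each other.

Section~\ref{sec:prelims} fixes the model and states the results that we quote. Section~\ref{sec:rank} develops rankings and proves the algebraic theorems. Section~\ref{sec:complexity} contains the dichotomy, the lower bounds and the algorithms, and the Conclusion lists what remains open. Three technical lemmas are proved in the Appendix.

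\section{Preliminaries}\label{sec:prelims}

\paragraph{Constraint Satisfaction Problems.}
A \emph{constraint language} $\Gamma$ is a finite set of relations on a finite domain $D$. An instance $I=(X,D,C)$ has a set $X$ of $n$ variables and a set $C$ of $m\ge1$ constraints $c=(\mathbf{s},R)$, where $R\in\Gamma$ and $\mathbf{s}$ is a tuple of variables of the arity of $R$. We write $x\in c$ if $x$ occurs in $\mathbf{s}$, and $R_c$ for the set of assignments $t$ to the variables of $c$ with $t(\mathbf{s})\in R$. A \emph{solution} is a map $\nu:X\to D$ with $\nu|_c\in R_c$ for all $c$. Constants hidden in asymptotic notation may depend on $\Gamma$. We write $[k]=\{1,\dots,k\}$.

\paragraph{The Distributed Model.}
We use the model of~\cite{BD}. The \emph{factor graph} $G_I$ has node set $X\cup C$. It joins $x$ to $c=(\mathbf{s},R)$ whenever $x\in c$, by an edge with label $\ell_{x,c}=(\{i\mid \mathbf{s}[i]=x\},R)$. We assume that $G_I$ is connected. Hence its diameter is at most $2n$, and we have $n=\cO(m)$ and $m\le n^{\cO(1)}$ for $n\geq 2$.

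Each node is an agent. Initially it knows $n$, $m$, whether it is a variable or a constraint, and the labels of its edges. All agents run the same deterministic algorithm in synchronous rounds. In a round an agent sends one message per label, along all its edges with that label, and receives the multiset of incoming (label, message) pairs. Note that the edges at a constraint have distinct labels. In $\DCSP(\Gamma)$ every agent must halt and say whether $I$ is satisfiable. In $\Search(\Gamma)$ the variables of a satisfiable instance must also output values that form a solution. The running time is the sum, over the rounds, of the longest local computation, counted in operations on words of $\cO(\log n)$ bits.

\paragraph{Iterated Degree.}
Let $\delta_0(v)$ record whether $v$ is a variable or a constraint. Let $\delta_{k+1}(v)$ consist of $\delta_0(v)$ and the multiset of pairs $(\ell_{v,w},\delta_k(w))$ over the neighbours $w$ of $v$. Write $v\sim w$ if $\delta_k(v)=\delta_k(w)$ for all $k$. Within one instance this holds as soon as $\delta_{2n}(v)=\delta_{2n}(w)$~\cite{BD}.

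\paragraph{Polymorphisms and Algebras.}
An operation on $D$ is a \emph{polymorphism} of $\Gamma$ if, applied coordinate-wise, it preserves every relation of $\Gamma$. It is \emph{symmetric} if it is invariant under all permutations of its arguments, and \emph{idempotent} if $f(a,\dots,a)=a$ for all $a$.

\begin{theorem}[\cite{BD}]\label{thm:BD}
If $\Gamma$ has symmetric polymorphisms of all arities, then every satisfiable instance has a solution that is constant on the $\sim$-classes of variables. Otherwise no algorithm solves $\DCSP(\Gamma)$ in finite time.
\end{theorem}

For an algebra $\bA$ with universe $A$, we denote by $\HS(\bA)$ the class of homomorphic images of its subalgebras. This class is closed under subalgebras and quotients. We denote by $\Sg(S)$ the subuniverse generated by a subset $S$ of $\bA$ or of a power of $\bA$. In an idempotent algebra every congruence class is a subuniverse.

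We use the standard passage to the core. Choose a unary polymorphism $e=e\circ e$ of $\Gamma$ with inclusion-minimal image $J$. Every satisfiable instance has a solution with values in $J$. Let $\bA_\Gamma$ be the algebra on $J$ whose operations are the idempotent polymorphisms of the restriction of $\Gamma$ to $J$. Then \emph{$\Gamma$ has a symmetric polymorphism of arity $k$ if and only if $\bA_\Gamma$ has a symmetric term operation of arity $k$}. Indeed, given such a polymorphism $f$, the map $a\mapsto e(f(a,\dots,a))$ permutes $J$, and we compose $e\circ f$ with the inverse of this map, which is one of its powers. Conversely, we apply $e$ to each argument of the term operation.

If $\Gamma$ has symmetric polymorphisms of all arities, then BLP decides its CSP~\cite{Kun}. The same holds for the restriction of $\Gamma$ to $J$ enlarged by all singleton relations. Thus a centralised algorithm can find solutions in polynomial time, by fixing one variable after another while keeping BLP feasible.

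\paragraph{Local Consistency.}
A \emph{system} over a finite algebra $\bA$ consists of finitely many variables $x$, each with a nonempty domain $A_x\subseteq A$, and finitely many constraints $c$. Each constraint has a set of variables and a set $T_c$ of assignments to them, and we require that $\{t(x)\mid t\in T_c\}=A_x$ for every $x\in c$. The sets $A_x$ and $T_c$ need not be subuniverses. Replacing them with $\Sg(A_x)$ and $\Sg(T_c)$ gives another system, the \emph{closure}.

A \emph{step} is a triple $(x,c,y)$ with $x,y\in c$. For $U\subseteq A_x$ we put
\[U+(x,c,y)=\{t(y)\mid t\in T_c,\ t(x)\in U\}.\]
A \emph{walk} $p$ is a sequence of steps, each starting at the variable where the previous one ends, and $U+p$ is obtained by applying them in order. We write $p+q$ for concatenation and $jp$ for $j$ copies of $p$.

A finite idempotent algebra $\bA$ has \emph{bounded width} if there is no $\bB\in\HS(\bA)$ with $|B|\ge2$ that preserves the relation $x+y=z$ of some abelian group on $B$. This is equivalent to $\bA$ generating a congruence meet-semidistributive variety; see \cite{BKwidth} and \cite[Section~3]{CK}. The following is the theorem on $jpq$-consistency.

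\begin{theorem}[Kozik~\cite{Kozik}; see also~\cite{Brady}]\label{thm:kozik}
Let $\bA$ be a finite idempotent algebra of bounded width, and consider a system over $\bA$ in which all $A_x$ and $T_c$ are subuniverses. Suppose that for every variable $x$ and all walks $p,q$ from $x$ to $x$ there is $j\geq 0$ such that $a\in\{a\}+j(p+q)+p$ for all $a\in A_x$. Then the system has a solution.
\end{theorem}

\section{Rankings and Symmetric Operations}\label{sec:rank}

A \emph{ranking} of a system is a family of maps $\rho_x$, from the subsets of $A_x$ to a common linearly ordered set, with the following property. For every step $(x,c,y)$ and every $U\subseteq A_x$, the set $V=U+(x,c,y)$ satisfies $\rho_x(U)\le\rho_y(V)$, and if $\rho_x(U)=\rho_y(V)$ then
\begin{equation}\label{eq:tight}
\{t\in T_c\mid t(x)\in U\}=\{t\in T_c\mid t(y)\in V\}.
\end{equation}
Observe that \eqref{eq:tight} implies $V+(y,c,x)=U$. The ranking is \emph{injective} if every $\rho_x$ is.

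\begin{lemma}\label{le:injective}
Let $\bA$ be a finite idempotent algebra of bounded width. If a system over $\bA$ has an injective ranking, then its closure has a solution.
\end{lemma}

\begin{proof}
Let $p,q$ be walks from $x$ to $x$. The walk $p+q$ defines a binary relation on the finite set $A_x$, and some power of this relation is idempotent under composition. So there is $j\geq1$ such that $w=j(p+q)$ satisfies $U+w+w=U+w$ for all $U\subseteq A_x$.

Fix $a\in A_x$ and let $W=\{a\}+w$, which is nonempty. Since $W+w=W$, the rank stays constant while $W$ is propagated along $w$. This has two consequences. First, \eqref{eq:tight} holds at every step, so propagating $W$ along the reverse of $w$ gives $W$ again. The elements of $W$ are reached from $a$ along $w$, and hence $a\in W$. Second, $p$ is an initial segment of $w$, so $\rho_x(W+p)=\rho_x(W)$, and $W+p=W$ by injectivity. Therefore $a\in W+p=\{a\}+j(p+q)+p$.

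Every element of $\Sg(A_x)$ has the form $f(a_1,\dots,a_k)$ for a term operation $f$ and $a_i\in A_x$. Applying $f$ to the assignments that lead from each $a_i$ to itself along $j(p+q)+p$ shows that the closure satisfies the hypothesis of Theorem~\ref{thm:kozik}.
\end{proof}

We say that $\bA$ has the \emph{fixed point property} if every $\bB\in\HS(\bA)$ has an element fixed by all automorphisms of $\bB$. A finite idempotent algebra with this property has bounded width. Indeed, an idempotent operation that preserves $x+y=z$ is additive, so it commutes with all translations, and a nonzero translation has no fixed point.

The next lemma is the heart of the paper. Its opening reductions follow the work of Barto and Kozik on cyclic terms~\cite{BKcyclic}.

\begin{lemma}\label{le:constant}
Let $\bA$ be a finite idempotent algebra with the fixed point property, and let $\bB\in\HS(\bA)$. Let $R$ be a nonempty subuniverse of a finite power $\bB^Y$ that is invariant under a transitive group of permutations of $Y$. Then $R$ contains a constant tuple.
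\end{lemma}

\begin{proof}
We use induction on $|B|$, the case $|B|=1$ being trivial. By transitivity all unary projections of $R$ are equal. If they are smaller than $B$, the induction hypothesis applies to that subalgebra. If $\bB$ has a congruence $\theta$ other than equality and $B^2$, then by induction the image of $R$ in $(\bB/\theta)^Y$ contains a constant tuple. This means that $R\cap K^Y\ne\emptyset$ for some $\theta$-class $K$, and the induction hypothesis applies to $R\cap K^Y$. So we may assume that $\bB$ is simple and that all unary projections of $R$ equal $B$.

Choose $r\in R$ uniformly at random and put $\mu(U)=\Pr[r(y)\in U]$ for $U\subseteq B$. By transitivity, $\mu$ does not depend on $y$. For $y,z\in Y$ let $R_{yz}=\{(r(y),r(z))\mid r\in R\}$, and let $U+R_{yz}$ be the image of $U$ under this relation. Write $y\approx z$ if $R_{yz}$ is the graph of a bijection. This is an equivalence relation on $Y$. We claim that
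\begin{equation}\label{eq:expand}
\mu(U)<\mu(U+R_{yz})\qquad\text{whenever } y\not\approx z \text{ and } \emptyset\ne U\subsetneq B.
\end{equation}
Let $V=U+R_{yz}$. Since $r(y)\in U$ implies $r(z)\in V$, we have $\mu(U)\le\mu(V)$. If equality holds, then the two events coincide for all $r\in R$. Consider the transitive closure of the relation that links $a$ and $a'$ when $(a,b),(a',b)\in R_{yz}$ for some $b$. It is a congruence of $\bB$, and $U$ is a union of its classes, so by simplicity it is equality. Thus each $b$ has exactly one partner $a$. The map $b\mapsto a$ is onto, and hence bijective, so $y\approx z$. This proves \eqref{eq:expand}.

Let $H$ be the group of automorphisms of $\bB$ that preserve $\mu$. If $y\approx z$, then $R_{yz}$ is the graph of a member of $H$. Let $Y_0$ contain one coordinate from each $\approx$-class, and let $R_0$ be the projection of $R$ to $Y_0$. Define a system over $\bB$ with variables $x$ and $x_{h,y}$, for $h\in H$ and $y\in Y_0$, all with domain $B$. Its constraints are
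\[x=x_{h,y}\quad(h\in H,\ y\in Y_0),\qquad (x_{h,y})_{y\in Y_0}\in h(R_0)\quad(h\in H),\]
where $h$ acts on every entry of a tuple.

Number the subsets of $B$ by an injection $\iota$. At every variable give $U$ the rank $(\mu(U),\iota(U))$, ordered lexicographically. A step through an equality, or from a variable to itself, leaves $U$ unchanged and satisfies \eqref{eq:tight}. So does any step applied to $\emptyset$ or $B$. In every other case $\mu$ strictly increases, by \eqref{eq:expand} and because $h$ preserves $\mu$. We therefore have an injective ranking. The system is its own closure and $\bB$ has bounded width, so Lemma~\ref{le:injective} provides a solution.

Let $E=\{b\in B\mid(b,\dots,b)\in R_0\}$, a subuniverse of $\bB$. The value of $x$ in the solution lies in $E'=\bigcap_{h\in H}h(E)$. So $E'$ is a nonempty $H$-invariant subuniverse, and by the fixed point property it contains an element $b$ fixed by $H$. Take $r\in R$ with $r(y)=b$ for all $y\in Y_0$. Every other entry of $r$ has the form $h(b)$ with $h\in H$, so $r$ is constant.
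\end{proof}

\begin{theorem}\label{thm:algebra}
For a finite idempotent algebra $\bA$ the following are equivalent.
\begin{enumerate}
\item $\bA$ has symmetric term operations of all arities.
\item $\bA$ has a symmetric term operation of arity $k$ for every $k\le|A|/2$ and for every prime $k\le|A|$.
\item $\bA$ has the fixed point property.
\item In every $\bB\in\HS(\bA)$, any two automorphisms have a common fixed point.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(2)$ and $(3)\Rightarrow(4)$ are immediate.

$(2)\Rightarrow(3)$. Suppose that (3) fails for $\bB$, and let $H$ be an inclusion-minimal group of automorphisms of $\bB$ with no common fixed point. If $\{b_1,\dots,b_k\}$ is an orbit of size $k$ and $f$ is a symmetric $k$-ary term operation, then $H$ fixes $f(b_1,\dots,b_k)$. So no orbit has prime size or size at most $|A|/2$. In particular $H$ is transitive on $B$. The elements of a transitive group have one fixed point on average, and the identity has $|B|\ge2$, so some $h\in H$ has none. By minimality $H=\langle h\rangle$, and $h$ is a cycle of length $|B|$. If $p$ is a prime divisor of $|B|$, then $h^{|B|/p}$ also has no fixed point, so it generates $H$ and $|B|=p$. Then $B$ is an orbit of prime size, a contradiction.

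$(3)\Rightarrow(1)$. Fix $k$. The $k$-ary term operations form a subuniverse $F_0$ of $\bA^{A^k}$. The symmetric group $S_k$ acts on the index set $A^k$ and preserves $F_0$. Let $Y_1,\dots,Y_s$ be its orbits, and let $F_i$ consist of the members of $F_{i-1}$ that are constant on $Y_i$. Each $F_i$ is an $S_k$-invariant subuniverse. If $F_{i-1}$ is nonempty, then so is $F_i$, by Lemma~\ref{le:constant} applied to the projection of $F_{i-1}$ to $Y_i$. Any member of $F_s$ is a symmetric term operation.

$(4)\Rightarrow(3)$. If (3) fails, let $H$ be a group of least order that acts by automorphisms, with no common fixed point, on some $\bB\in\HS(\bA)$. If $N$ were a nontrivial proper normal subgroup, its fixed points would form a nonempty subuniverse on which $H/N$ acts with no common fixed point. So $H$ is simple. Every finite simple group is generated by two elements~\cite{AG}, and such a pair violates (4).
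\end{proof}

\begin{remark}
The result of~\cite{AG} depends on the classification of finite simple groups. We need it only for item (4), which is the form asked for in~\cite{CK} and is not used below. Idempotence cannot be dropped from that item. A three-element set with all its permutations as operations is simple, has no proper subalgebra and no nontrivial automorphism, and has no symmetric binary term operation. In contrast, $(2)\Rightarrow(1)$ holds for every clone on a finite set, because the passage to the core in Section~\ref{sec:prelims} works in any clone. This gives the conjecture of~\cite{BM}.
\end{remark}

We close the section with the structure theorem behind algorithm (b). It says that a variable can choose its value knowing only how the subsets of its own domain are ordered. Given a ranking, let $\preceq_x$ be the total preorder that $\rho_x$ induces on the subsets of $A_x$. The proof uses a covering construction in the spirit of~\cite{BBD}, followed by a Ramsey argument like that of Naor and Stockmeyer~\cite{NS}.

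\begin{theorem}\label{thm:rounding}
Let $\bA$ be a finite idempotent algebra with symmetric term operations of all arities, and let $r\ge1$. There is a function $\varphi$ with the following property. For every ranked system over $\bA$ with at most $r$ variables per constraint, $x\mapsto\varphi(A_x,\preceq_x)$ is a solution of the closure.
\end{theorem}

\begin{proof}
We first show that the closure of every ranked system has a solution. Choose $M$ at least as large as the number of subsets of any $A_x$ or $T_c$. For an injection $\kappa:2^{T_c}\to[M]$ and $x\in c$, put
\[\kappa_x(U)=\kappa(\{t\in T_c\mid t(x)\in U\}).\]
This is an injection $2^{A_x}\to[M]$, since $T_c$ projects onto $A_x$. Form a new system with a variable $(x,\lambda)$ of domain $A_x$ for every $x$ and every injection $\lambda:2^{A_x}\to[M]$. For every $c$ and $\kappa$, place a copy of $T_c$ on the variables $(x,\kappa_x)$, $x\in c$. At $(x,\lambda)$, give $U$ the lexicographic rank $(\rho_x(U),\lambda(U))$. If a step preserves the first component, then \eqref{eq:tight} holds, and so the step preserves the second component too. This is therefore an injective ranking. The algebra $\bA$ has bounded width by Theorem~\ref{thm:algebra}, so the closure of the new system has a solution $\sigma$ by Lemma~\ref{le:injective}.

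Let $f$ be a symmetric term operation of arity $M!$, and put
\[\nu(x)=f\big((\sigma(x,g\circ\lambda))_{g\in S_M}\big).\]
This value does not depend on $\lambda$, because $S_M$ acts transitively on the injections. Given $c$, fix any $\kappa$. For each $g\in S_M$ the assignment $x\mapsto\sigma(x,g\circ\kappa_x)$ belongs to $\Sg(T_c)$, as $g\circ\kappa_x=(g\circ\kappa)_x$. Applying $f$ to these assignments gives $\nu|_c\in\Sg(T_c)$, as required.

Now let $L$ be a large integer. A \emph{profile} is a pair $(S,\rho)$ with $\emptyset\ne S\subseteq A$ and $\rho:2^S\to[L]$. Build a ranked system with one variable for each profile. For each of the finitely many ranked one-constraint systems with at most $r$ variables and ranks in $[L]$, add a fresh copy of it, and tie each of its variables by an equality to the variable of the same profile. By the first part, the closure has a solution. It gives a map $\psi$ on profiles that solves the closure of every such one-constraint system.

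For $s\le2^{|A|}$, colour each $s$-element set $Z\subseteq[L]$ by the following function. It takes a pair $(S,\preceq)$, where $\preceq$ is a total preorder on $2^S$ with $s$ classes, to $\psi(S,\rho)$, where $\rho$ is the unique map onto $Z$ that induces $\preceq$. The number of colours does not depend on $L$. By Ramsey's theorem, for large $L$ there is a set $Z_0\subseteq[L]$ of size $r2^{|A|}$ that is homogeneous for every such $s$. Thus $\psi(S,\rho)$ depends only on $(S,\preceq)$ when $\rho$ takes values in $Z_0$, and we call this value $\varphi(S,\preceq)$. A constraint of an arbitrary ranked system involves at most $r2^{|A|}$ ranks. Moving them into $Z_0$ in an order-preserving way keeps the constraint ranked and leaves each $\preceq_x$ unchanged. So $\varphi$ satisfies its closure.
\end{proof}

\section{The Complexity of DCSP}\label{sec:complexity}

We can now state the two main results.

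\begin{theorem}\label{thm:main}
Let $\Gamma$ be a constraint language on a domain of size $d$. If $\Gamma$ has a symmetric polymorphism of arity $k$ for every $k\le d/2$ and every prime $k\le d$, then $\DCSP(\Gamma)$ and $\Search(\Gamma)$ are solvable in polynomial time. Otherwise neither is solvable in finite time.

Which case holds can be decided in exponential time from $\Gamma$. For $d\ge2$, the largest arity required is the largest prime $p\le d$, and the arities below $p$ do not suffice.
\end{theorem}

Call $\Gamma$ \emph{trivial} if all its instances are satisfiable, or if all its nonempty relations are unary. In the first case some constant assignment solves every instance. In the second, a connected instance is unsatisfiable unless it has a single variable. So trivial languages need only $\cO(1)$ rounds.

\begin{theorem}\label{thm:algorithms}
Let $\Gamma$ satisfy the condition of Theorem~\ref{thm:main}. Then $\DCSP(\Gamma)$ and $\Search(\Gamma)$ can be solved
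\begin{enumerate}
\item[(a)] in $\cO(n)$ rounds and polynomial time, with messages of $\cO(m\log n)$ bits;
\item[(b)] in $\cO(n^2)$ rounds and time $\cO(n^2m\log n)$, with messages of $\cO(\log n)$ bits;
\item[(c)] in $\cO(m)$ rounds with messages of $\cO(\log n)$ bits, if local computation is unrestricted.
\end{enumerate}
If $\Gamma$ is not trivial, then every algorithm needs $\Omega(n)$ rounds, even with unbounded messages and $m=\cO(n)$.
\end{theorem}

Hence the round complexity of every language is $\cO(1)$, $\Theta(n)$ or infinite. Section~\ref{sec:boundary} proves Theorem~\ref{thm:main} and the lower bound. Section~\ref{sec:rounds} proves (a) and (c), and Section~\ref{sec:messages} proves (b).

\subsection{The Boundary of Tractability}\label{sec:boundary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algebra $\bA_\Gamma$ has at most $d$ elements. By Theorem~\ref{thm:algebra}, the stated condition therefore holds if and only if $\Gamma$ has symmetric polymorphisms of all arities. The negative case now follows from Theorem~\ref{thm:BD}, and the positive case from either of the algorithms (a) and (b) below.

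To decide the condition we use self-reduction, as Chen and Larose~\cite{CL} do for other metaproblems. Find the core $J$ by exhaustive search. For $k\le d$, the symmetric $k$-ary operations of $\bA_\Gamma$ are the solutions of an instance over the core with singleton relations. This instance has a variable for each $k$-element multiset over $J$, a constraint for each choice of $k$ tuples from a relation, and singleton constraints expressing idempotence. Its size is exponential in the size of $\Gamma$. Try to solve it by fixing one variable after another while keeping BLP feasible. Accept if this produces a solution for every $k\le d$. Acceptance certifies the condition. Conversely, if the condition holds, then BLP decides all the instances encountered, and we accept.

By Bertrand's postulate $p>d/2$, so $p$ is the largest arity in the list. For optimality we pad the example of~\cite{BM}. Let $D\supseteq\mathbb{Z}_p$ and $\Gamma=\{\{(a,a+1)\mid a\in\mathbb{Z}_p\}\}$. For $k<p$, the average modulo $p$ on $\mathbb{Z}_p^k$, extended by $0$ elsewhere, is a symmetric polymorphism. A symmetric polymorphism of arity $p$ would send $(0,\dots,p-1)$ to some $a\in\mathbb{Z}_p$ with $a=a+1$.
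\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:algorithms}]
Fix a connected unsatisfiable instance $I_0$ and a nonempty $R\in\Gamma$ of arity at least $2$. Call an instance \emph{aligned} if it uses only $R$ and each variable always occurs in the same position. Any tuple of $R$ yields a solution of an aligned instance. For large $q$ there are connected aligned instances with $q$ variables and any number of constraints from $q$ to $3q$. To obtain one, divide the variables evenly among the positions, take one constraint and all those differing from it in one position, and add further ones as needed.

Glue such an instance with $2q$ constraints to $I_0$ at one variable. The result $I_1$ is unsatisfiable, and for large $q$ there is a connected aligned instance $I_2$ with the same numbers of variables and constraints. Now take an aligned chain of $q$ constraints, in which consecutive constraints share one variable, alternately in positions $2$ and $1$. Glue the first variable of its first constraint to a variable in position $1$ of $I_1$, and likewise of $I_2$. The two resulting instances have the same $n=\Theta(q)$ and the same $m=\Theta(q)$, and only the second is satisfiable. For $q$ rounds, the agent at the far end of the chain receives the same messages in both.
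\end{proof}

\subsection{A Linear Number of Rounds}\label{sec:rounds}

We regard $\delta_t(v)$ as a rooted tree of height $t$ with labelled nodes and edges. A \emph{code} for it is a labelled directed multigraph with a distinguished vertex whose unfolding to depth $t$ is $\delta_t(v)$.

\begin{lemma}\label{le:code}
From any code for $\delta_t(v)$ one can compute a code with $\cO(m)$ vertices and arcs, in time polynomial in $t$ and the size of the given code.
\end{lemma}

In algorithm (a), every agent broadcasts a code for its $\delta_t$ in round $t+1$. It then attaches the codes it receives to a new root, which gives a code for its $\delta_{t+1}$, and compresses the result by Lemma~\ref{le:code}. Messages thus have $\cO(m\log n)$ bits.

After $4n+1$ rounds an agent $v$ knows $\delta_{4n+1}(v)$. Since the diameter is at most $2n$, it can extract the set of all $\delta_{2n+1}(w)$, for $w\in X\cup C$. This set determines the quotient instance $I/{\sim}$. Its variables are the values $\delta_{2n}(x)$, and the image of a constraint $c$ can be read from $\delta_{2n+1}(c)$. By Theorem~\ref{thm:BD}, $I$ is satisfiable if and only if $I/{\sim}$ is, and solutions of $I/{\sim}$ lift to $I$.

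All agents order the variables and constraints of $I/{\sim}$ in the same way, by comparing iterated degrees lexicographically, level by level. They then run the same centralised polynomial-time search algorithm. If it finds a solution, each variable $x$ outputs the value assigned to $\delta_{2n}(x)$. This proves (a).

Part (c) follows by finishing in the same way after the next lemma.

\begin{lemma}\label{le:hash}
With unrestricted local computation, every agent $v$ can learn $\delta_{4n+1}(v)$ in $\cO(m)$ rounds with messages of $\cO(\log n)$ bits.
\end{lemma}

\subsection{Logarithmic Messages}\label{sec:messages}

Algorithm (b) computes a ranking and rounds it by Theorem~\ref{thm:rounding}. It never determines the $\sim$-classes. Each variable keeps a set $A_x$, initially the core $J$. Each constraint keeps a set $T_c$, initially all members of $R_c$ with values in $J$. The invariant is that every solution $\nu:X\to J$ has $\nu(x)\in A_x$ and $\nu|_c\in T_c$.

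\paragraph{The Implication Digraph.}
The digraph $G$ has the $N=2^{|J|}n$ vertices $(x,U)$, with $x\in X$ and $U\subseteq J$. For distinct $x,y\in c$, the constraint $c$ \emph{owns} an arc $(x,U)\to(y,V)$ if every $t\in T_c$ with $t(x)\in U$ has $t(y)\in V$. Parallel arcs are allowed. The agent of $x$ simulates the vertices $(x,U)$. Communication along all arcs, in either direction, takes two rounds through their owners and enlarges messages by a constant factor. Since agents receive multisets, vertices can count arcs.

A \emph{potential} is a map $a:V(G)\to[N]$ such that $a(u)\le a(v)$ for every arc $u\to v$, with equality exactly when the arc lies on a directed cycle. To compute one, the agents maintain a colouring of the variables onto $[k]$, initially with $k=1$. Each variable knows its colour, and every agent knows $k$. Colours serve as tentative identifiers, and a colour class is split only when it fails a test.

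\begin{lemma}\label{le:potential}
There is a procedure with $\cO(n)$ rounds and messages of $\cO(\log n)$ bits that either splits one colour class into two or gives every vertex its value under a potential. All agents know which outcome occurred.
\end{lemma}

The proof uses pipelined flooding, for which the following bound is classical~\cite{Topkis}.

\begin{lemma}\label{le:flood}
Let the vertices of a digraph hold items from a linearly ordered set. In every step, each vertex sends to its out-neighbours the least item that it knows and has not yet sent. If an item is among the $j$ smallest, then every vertex reachable from one of its holders by a path of length $\ell$ knows it after $\ell+j$ steps.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:potential}]
Colour the vertex $(x,U)$ by the pair formed by the colour of $x$ and $U$. There are $K\le N$ vertex colours, and their classes $P_i$ are nonempty. A \emph{test} consists of a colour $i$ and a quantity of $\cO(\log n)$ bits known to each vertex of $P_i$. It \emph{passes} if the quantity is constant on $P_i$.

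A common list of $L=\cO(n)$ tests can be run in $\cO(n)$ rounds. The agents flood the items (test number, value) through $G_I$ for $L+1+2n$ steps. By Lemma~\ref{le:flood}, they all learn the $L+1$ smallest distinct items, or all items if there are only $L$. In the latter case all tests pass, and everyone knows their values. In the former case two of these items share a test number. Take the first such pair, and let $i$ be the colour of its test. The variables whose vertex in $P_i$ has the smaller of the two values adopt colour $k+1$. This splits a class, and the procedure stops.

The procedure has five stages, each taking $\cO(n)$ rounds. In describing a stage we assume that all earlier tests have passed. To test a function means to test it on every class where it is defined.

\emph{Stage 1.} By flooding colours along the arcs for $N+K$ steps, each vertex $v$ learns the set $\In(v)$ of colours of the vertices from which it is reachable, including its own. Put $a(v)=|\In(v)|$ and test $a$. Let $F$ be the set of arcs whose ends have the same value of $a$. The sets $\In(v)$ can only grow along an arc. Hence $a$ never decreases, $F$ contains every arc on a cycle, and the ends of an arc of $F$ have the same set $\In$. The remaining stages certify that every arc of $F$ lies on a cycle.

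\emph{Stage 2.} Let $b(v)$ be the least colour $i\in\In(v)$ such that $a$ has the value $a(v)$ on $P_i$. Test $b$. This function is constant along the arcs of $F$. Call $v$ a \emph{root} if its colour is $b(v)$. Every vertex $v$ is reachable from a vertex $w$ of colour $b(v)$. The path lies in $F$ because $a(w)=a(v)$, and so $w$ is a root.

\emph{Stage 3.} By breadth-first search in $F$, compute the distance $d^+(v)$ from the set of roots to $v$, and the possibly infinite distance $d^-(v)$ from $v$ to that set. Test both. We have seen that $d^+$ is finite, and we claim that $d^-$ is finite too.

Let $Q$ be the digraph on colours obtained as the image of $F$. If $u\to v$ is in $F$, then the colour of $v$ belongs to $\In(v)=\In(u)$. So some $v'$ of that colour has a path to $u$, and this path lies in $F$ because $a(v')=a(v)=a(u)$. Thus every arc of $Q$ lies on a cycle of $Q$. Every colour is reachable in $Q$ from a root colour, and so it also reaches one. Finiteness of $d^-$ depends only on the colour and passes backwards along arcs of $F$. It therefore passes backwards along arcs of $Q$, which proves the claim.

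\emph{Stage 4.} For a non-root $v$, let $p^+(v)$ be the least colour of an in-neighbour $u$ in $F$ with $d^+(u)=d^+(v)-1$. Let $p^-(v)$ be the least colour of an out-neighbour $w$ in $F$ with $d^-(w)=d^-(v)-1$. Test both. All agents now know the subgraph $Q_0$ of $Q$ formed by the at most $2K$ arcs $p^+(i)\to i$ and $i\to p^-(i)$. Iterating $p^+$ or $p^-$ from a colour $i$ leads to the root colour $b(i)$. Hence colours with the same value of $b$ are mutually reachable in $Q_0$.

\emph{Stage 5.} For each arc $i\to j$ of $Q_0$, test on $P_i$ the number of arcs of $F$ from a vertex to $P_j$, and test on $P_j$ the number of arcs of $F$ into a vertex from $P_i$. Also test the in-degree and the out-degree in $F$.

Suppose that all tests pass, and let $u\to v$ be in $F$. Let $Z$ be the set of vertices reachable from $v$ in $F$. It is contained in $Y=\{w\mid b(w)=b(v)\}$, a union of colour classes that no arc of $F$ enters or leaves. Put $f_i=|Z\cap P_i|/|P_i|$.

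Consider an arc $i\to j$ of $Q_0$, and let $e\geq1$ be the number of arcs of $F$ from $P_i$ to $P_j$. By Stage 5, exactly $ef_i$ of them start in $Z$ and exactly $ef_j$ end in $Z$. No arc of $F$ leaves $Z$, so $f_i\le f_j$. By Stage 4, all classes in $Y$ therefore have the same value $f_i=f$. Degrees in $F$ are constant on classes, and so
\[\sum_{w\in Z}\deg^{\mathrm{out}}_F(w)=f\sum_{w\in Y}\deg^{\mathrm{out}}_F(w)=f\sum_{w\in Y}\deg^{\mathrm{in}}_F(w)=\sum_{w\in Z}\deg^{\mathrm{in}}_F(w).\]
Since no arc of $F$ leaves $Z$, none enters it. Hence $u\in Z$, and $u\to v$ lies on a cycle. So $a$ is a potential.
\end{proof}

\paragraph{The Pruning Algorithm.}
The algorithm repeats the following phase.
\begin{enumerate}
\item Call the procedure of Lemma~\ref{le:potential} until it returns a potential $a$ of the current digraph.
\item Each constraint $c$ deletes from $T_c$ every $t$ with $t(x)\notin A_x$ for some $x\in c$. It also deletes every $t$ with $t(x)\notin U$ and $t(y)\in V$ for some arc $(x,U)\to(y,V)$ that it owns in that digraph and that has $a(x,U)=a(y,V)$.
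\item Each variable $x$ intersects $A_x$ with the projections to $x$ of all $T_c$ with $x\in c$.
\item In $2n$ rounds the agents find out whether some $A_x$ is empty and whether any $A_x$ or $T_c$ has changed. If some $A_x$ is empty, they reject. Otherwise, if nothing has changed, they accept.
\end{enumerate}

For a solution $\nu:X\to J$, an arc $(x,U)\to(y,V)$ means that $\nu(x)\in U$ implies $\nu(y)\in V$. If the arc is on a cycle, the converse implication holds as well. So the invariant is preserved, and rejection is correct.

Deleting assignments can only add arcs. Hence the partition of $G$ into strong components changes at most $N$ times, and the sets $A_x$ change at most $n|J|$ times in total. The effect of step 2 on $T_c$ depends only on $T_c$, on this partition, and on the sets $A_x$. As long as the last two stay fixed, each $T_c$ is subjected to the same shrinking map in every phase. It is then stable after at most $|J|^r$ phases, where $r$ is the largest arity in $\Gamma$. So there are $\cO(n)$ phases.

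At most $n-1$ calls to Lemma~\ref{le:potential} split a class, since the colouring is kept from one phase to the next. The algorithm therefore takes $\cO(n^2)$ rounds. In each round an agent processes $\cO(m)$ items, which takes time $\cO(m\log n)$ with balanced search trees.

\paragraph{The Search Problem.}
Suppose that the agents accept. Nothing changed in the last phase, so the sets $A_x$ and $T_c$ form a system over $\bA_\Gamma$. We claim that $\rho_x(U)=a(x,U)$ is a ranking. Steps from a variable to itself satisfy the definition trivially. If $x\ne y$ and $V=U+(x,c,y)$, then $c$ owns the arc $(x,U)\to(y,V)$, and so $\rho_x(U)\le\rho_y(V)$. In the case of equality, \eqref{eq:tight} holds because step 2 deleted nothing.

Each variable now outputs $\nu(x)=\varphi(A_x,\preceq_x)$, where $\varphi$ is the fixed finite table given by Theorem~\ref{thm:rounding}. No further communication is needed. We have $\nu|_c\in\Sg(T_c)\subseteq R_c$ for every $c$, so $\nu$ is a solution and acceptance is correct. This completes the proof of Theorem~\ref{thm:algorithms}.

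\section{Conclusion}

Solvability of $\DCSP(\Gamma)$ on anonymous networks is decided by symmetric polymorphisms of arity at most the largest prime not exceeding the domain size. Every nontrivial solvable language has round complexity $\Theta(n)$, and can also be solved in polynomial time with logarithmic messages.

Two questions remain. We do not know whether $\cO(n)$ rounds and $\cO(\log n)$-bit messages can be achieved together on dense instances, or in polynomial time on sparse ones. We have also not determined the exact complexity of recognising the solvable languages, for which we give only an exponential upper bound.

\begin{thebibliography}{99}

\bibitem{AG} M.~Aschbacher and R.~Guralnick. Some applications of the first cohomology group. \emph{J. Algebra} 90, 1984.

\bibitem{BBD} L.~Barto, S.~Butti and V.~Dalmau. The Sherali-Adams and Weisfeiler-Leman hierarchies in (promise valued) constraint satisfaction problems. arXiv:2401.16998.

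\bibitem{BKcyclic} L.~Barto and M.~Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. \emph{Log. Methods Comput. Sci.} 8(1), 2012.

\bibitem{BKwidth} L.~Barto and M.~Kozik. Constraint satisfaction problems solvable by local consistency methods. \emph{J. ACM} 61(1), 2014.

\bibitem{BKrobust} L.~Barto and M.~Kozik. Robustly solvable constraint satisfaction problems. \emph{SIAM J. Comput.} 45(4), 2016.

\bibitem{BV} P.~Boldi and S.~Vigna. An effective characterization of computability in anonymous networks. In \emph{DISC}, 2001.

\bibitem{Brady} Z.~Brady. Notes on CSPs and polymorphisms. arXiv:2210.07383.

\bibitem{BM} Z.~Brady and H.~Mui. Symmetric operations on domains of size at most 4. arXiv:2102.07329.

\bibitem{BD} S.~Butti and V.~Dalmau. The complexity of the distributed constraint satisfaction problem. In \emph{STACS}, 2021. arXiv:2007.13594.

\bibitem{CK} C.~Carvalho and A.~Krokhin. On algebras with many symmetric operations. \emph{Internat. J. Algebra Comput.} 26, 2016. arXiv:1406.5061.

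\bibitem{CKP} Y.-J.~Chang, T.~Kopelowitz and S.~Pettie. An exponential separation between randomized and deterministic complexity in the LOCAL model. \emph{SIAM J. Comput.} 48(1), 2019.

\bibitem{CL} H.~Chen and B.~Larose. Asking the metaquestions in constraint tractability. \emph{ACM Trans. Comput. Theory} 9(3), 2017.

\bibitem{DV} G.~A.~Di Luna and G.~Viglietta. Efficient computation in congested anonymous dynamic networks. arXiv:2301.07849.

\bibitem{Kozik} M.~Kozik. Solving CSPs using weak local consistency. \emph{SIAM J. Comput.} 50(4), 2021.

\bibitem{Kun} G.~Kun, R.~O'Donnell, S.~Tamaki, Y.~Yoshida and Y.~Zhou. Linear programming, width-1 CSPs, and robust satisfaction. In \emph{ITCS}, 2012.

\bibitem{Larrauri} A.~Larrauri. Ineffectiveness for search and undecidability of PCSP meta-problems. In \emph{FOCS}, 2025.

\bibitem{NS} M.~Naor and L.~Stockmeyer. What can be computed locally? \emph{SIAM J. Comput.} 24(6), 1995.

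\bibitem{Norris} N.~Norris. Universal covers of graphs: isomorphism to depth $n-1$ implies isomorphism to all depths. \emph{Discrete Appl. Math.} 56, 1995.

\bibitem{Tani} S.~Tani. Compression of view on anonymous networks: folded view. \emph{IEEE Trans. Parallel Distrib. Syst.} 23(2), 2012.

\bibitem{Topkis} D.~M.~Topkis. Concurrent broadcast for information dissemination. \emph{IEEE Trans. Software Eng.} 11(10), 1985.

\bibitem{YK} M.~Yamashita and T.~Kameda. Computing on anonymous networks, part I. \emph{IEEE Trans. Parallel Distrib. Syst.} 7(1), 1996.

\bibitem{Yokoo} M.~Yokoo, E.~H.~Durfee, T.~Ishida and K.~Kuwabara. Distributed constraint satisfaction for formalizing distributed problem solving. In \emph{ICDCS}, 1992.

\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:complexity}}

\begin{proof}[Proof of Lemma~\ref{le:code}]
A \emph{truncation} of a rooted tree is obtained by deleting all nodes below some depth. Let $\mathcal{T}$ be the set of isomorphism types of the subtrees hanging from the nodes of $\delta_t(v)$. Each member of $\mathcal{T}$ equals $\delta_s(w)$ for some node $w$ of $G_I$ and some $s\le t$. It is also the depth-$s$ unfolding of a vertex at the end of a walk of length $t-s$ from the root of the given code. Running $t$ steps of colour refinement on the code decides equality of such unfoldings, and hence also the truncation relation, in polynomial time.

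Keep the members of $\mathcal{T}$ that are maximal under truncation. Of any two iterated degrees of the same node, one is a truncation of the other. So distinct maximal members come from distinct nodes of $G_I$. There are therefore at most $n+m$ of them, and their root degrees sum to at most $2|E(G_I)|=\cO(m)$.

Take the maximal members as the vertices of the new code, each with the label of its root. For each child of the root of such a tree $S$, add an arc from $S$ to a maximal member of which the child's subtree is a truncation. Give this arc the label of the edge to the child. By induction on $s$, the depth-$s$ unfolding from $S$ is the truncation of $S$ at depth $s$ whenever $s$ is at most the height of $S$. The tree $\delta_t(v)$ is maximal, and we take it as the distinguished vertex.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:hash}]
We fix random choices by a union bound over all instances, as in~\cite{CKP}. Let $M=2(n+m)\geq4$ and $\beta=\lceil3\log_2M\rceil$. The \emph{history} of an agent consists of its initial knowledge and all the multisets it has received. In round $t+1$ every agent broadcasts the value of $h_t$ on its history, where $h_t$ maps the finitely many possible histories after $t$ rounds to $\{0,1\}^\beta$.

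Choose the $h_t$ independently and uniformly at random, and run the protocol on two instances with parameters $n$ and $m$. Let $\pi_t$ be the partition of their $M$ nodes by history after $t$ rounds. Then $\pi_{t+1}$ refines $\pi_t$, and it does so strictly for fewer than $M$ values of $t$. Call $t$ \emph{bad} if $h_t$ takes the same value on two distinct histories present at time $t$. Conditioned on $h_0,\dots,h_{t-1}$, this has probability at most $M^22^{-\beta}\le1/M$.

Suppose that $t$ is not bad and $\pi_{t+1}=\pi_t$. Then nodes in the same class have equally many neighbours in each class through each label. By induction on $k$, they have the same $\delta_k$ for all $k$. Such a $t$ exists among the first $M+S$ values unless more than $S$ of them are bad, and the latter event has probability at most
\[2^{M+S}M^{-S}\le2^M M^{-S/2}.\]
Up to renaming there are $M^{\cO(m)}$ pairs of instances, and $M=\cO(m)$. So for some $S=\cO(m)$ there is one choice of $h_0,\dots,h_{M+S-1}$ for which, in every pair of instances, equal final histories imply equal iterated degrees.

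Knowing $n$ and $m$, all agents find the lexicographically first such choice by exhaustive search, and run the protocol with it. Each agent $v$ then searches for an instance with parameters $n$ and $m$ and a node $v'$ of it that produce its own history. It computes $\delta_{4n+1}(v')$, which equals $\delta_{4n+1}(v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:flood}]
Larger items never delay the $j$ smallest ones, so we may ignore them. Let $\alpha$ be one of the $j$ items, and let $v_0,\dots,v_\ell$ be a path from a holder of $\alpha$. We show by induction on $i+s$ that, after $i+s$ steps, $v_i$ has sent $\alpha$ or at least $s$ items.

This is clear if $s=0$. It is also clear if $i=0$, since $v_0$ sends an item in every step until it has sent $\alpha$. Otherwise consider the situation after $i+s-1$ steps. By induction, $v_i$ has sent $\alpha$ or at least $s-1$ items, and $v_{i-1}$ has sent $\alpha$ or at least $s$ items. If $v_i$ has sent neither $\alpha$ nor $s$ items, then it knows an unsent item, and in the next step it sends its $s$th item. Taking $i=\ell$ and $s=j$ proves the lemma.
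\end{proof}

\end{document}
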